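\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\LIM}{LIM}
\def\Af{\mathbb A}\def\Bf{\mathbb B}\def\Ff{\mathbb F}
\def\Rf{\mathbb R}\def\Cf{\mathbb C}\def\Zf{\mathbb Z}
\def\Aa{\mathcal A}\def\Cc{\mathcal C}\def\Pp{\mathcal P}
\def\Rr{\mathcal R}\def\Tt{\mathcal T}
\def\Hs{\mathsf H}\def\Ks{\mathsf K}\def\Es{\mathsf E}
\def\dd{\partial}\def\la{\lambda}\def\weta{\widehat\eta}

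\begin{document}

\title{Eta Forms and the Chern Character for Well-Posed Boundary Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small ABSTRACT: A superconnection adapted to a family of
elliptic boundary problems need not preserve their domains. Its square
nevertheless has a natural domain, and we show that the resulting heat
supertrace represents the Chern character of the index bundle. This gives
an absolute index formula, a local integral corrected by an eta form, for
elliptic families of any order with any well-posed pseudodifferential
boundary projection. For families of APS type we obtain a closed expression
for the boundary term and a relative formula with no zeta-trace
corrections. For the Bismut superconnection with a Grassmann section, the
Chern character form converges at small time in degrees at most two. It can
diverge in degree four, even for the APS projection.}

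\section{Introduction}

Let $\pi:M\to B$ be a fibration with compact even-dimensional fibres,
carrying a family $D$ of compatible Dirac operators. When the fibres are
closed, the local index theorem of Bismut \cite{Bi86,BGV92} states that the
Chern character form of his superconnection $\Af_t$ converges:
\begin{equation}\label{e:bismut}
\lim_{t\to0}\Str(e^{-\Af_t^2})=\int_{M/B}\widehat A(M/B)\ch'(E).
\end{equation}
Factors of $2\pi i$ are suppressed throughout. When the fibres have a
boundary, a family $P$ of boundary projections must be chosen. For product
geometry near the boundary one has in $H^\bullet(B)$
\begin{equation}\label{e:MP}
\ch(\Ind D_P)=\int_{M/B}\widehat A(M/B)\ch'(E)-\tfrac12\weta_P .
\end{equation}
Bismut and Cheeger \cite{BC90} proved this for the APS projection $\Pi_>$
of an invertible boundary family, by attaching cones. Melrose and Piazza
\cite{MP97} proved it for spectral sections, by attaching cylinders; see
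also Dai and Zhang \cite{DZ98}.

Scott \cite{Sc02} proposed to work with the boundary problem itself. He
considers first-order families and \emph{Grassmann sections}, that is,
orthogonal projections which locally on $B$ differ from a spectral
projection $\Pi_{>r}$ of the boundary operator by a smooth family of
smoothing operators. His results compare two such sections. The first
represents $\ch(\Ind D_{P_1})-\ch(\Ind D_{P_2})$ by the relative eta form
\[
\eta(P_2,P_1)=\Tr(e^{-\Rr_2}-e^{-\Rr_1}),\qquad \Rr_i=(P_i\nabla P_i)^2 .
\]
The second, his principal result, is a heat trace formula for the same
class, consisting of an interior eta form and a series of zeta-trace
corrections (see Remark~\ref{r:scott}).

In this paper we make the heat trace method absolute. We also remove the
restrictions on the order of the operator and on the boundary projection,
and determine the degrees in which \eqref{e:bismut} survives.

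\subsection{Theorem (I): The Chern Character Form}
Let $D^+$ be a family of elliptic differential operators of order $m\ge1$
and let $P$ be a family of projections which is well-posed in the sense of
Seeley. Write $\Pp\gamma\psi=0$ for the self-adjoint boundary condition
which $P$ and its adjoint impose on $D=D^+\oplus D^-$. Let $\Af_t$ be a
scaled superconnection adapted to $D$. The precise setting is in Section~2.

We leave $\Af_t$ unaltered and restrict it to the forms with
$\Pp\gamma\psi=0$. The square of this restriction $\Af_{t,P}$ has domain
\begin{equation}\label{e:dom}
\Pp\gamma\psi=0,\qquad \Pp\gamma\Af_t\psi=0 .
\end{equation}
The second condition differs from that for $D_P^2$ by terms of positive
form degree, which include $\nabla\Pp$.

\medskip\noindent{\bf Theorem (I)} {\it The heat operator
$e^{-\Af_{t,P}^2}$ is a smooth family of trace class operators with form
coefficients. For every $t>0$ the form
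$\ch(\Af_{t,P})=\Str(e^{-\Af_{t,P}^2})$ is closed and represents
$\ch(\Ind D_P)$.}

\subsection{Theorem (II): Absolute Eta Forms}
After a homotopy which does not change $\Ind D_P$, the coefficients of $D$
are independent of the normal variable $u$ near the boundary $N$. Let
$\alpha_0$ be the constant term in the local expansion of the pointwise
supertrace of the heat kernel of $\Af_t$. In Section~4.1 we construct three
forms on $B$ from boundary data alone. The form $\xi_t(P)$ is a regularized
heat supertrace on $[0,\infty)\times N$, and $\beta_t(P)$ is its
transgression. The form $e_t$ is independent of $P$ and generalizes the
Bismut--Cheeger integrand. For $T>0$ put
\begin{equation}\label{e:eta}
\weta_T(P)=\LIM_{t\to0}\int_t^T e_s\,ds-2\xi_T(P),
\end{equation}
where $\LIM$ is the constant term of the asymptotic expansion.

\medskip\noindent{\bf Theorem (II)} {\it For a family of any order and any
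well-posed $P$, the form $\weta_T(P)$ is independent of $T$ modulo exact
forms, and in $\Aa(B)$
\begin{equation}\label{e:II}
\LIM_{t\to0}\Big(\ch(\Af_{t,P})+d\int_t^T\beta_s(P)\,ds\Big)
=\int_{M/B}\alpha_0-\tfrac12\weta_T(P).
\end{equation}
The right side is closed and represents $\ch(\Ind D_P)$.}

\begin{cor}\label{c:dirac}
For compatible Dirac operators and the Bismut superconnection, both
regularized limits are ordinary limits, and for every well-posed $P$
\[
\ch(\Ind D_P)=\int_{M/B}\widehat A(M/B)\ch'(E)-\tfrac12\weta_T(P)
\quad\text{in }H^\bullet(B).
\]
If the boundary family is invertible, then $\weta_T(\Pi_>)$ tends to the
Bismut--Cheeger form $\weta=\int_0^\infty e_s\,ds$ as $T\to\infty$.
\end{cor}

For a spectral section, comparison with \eqref{e:MP} shows that
$\weta_T(P)=\weta_P$ modulo exact forms. In general $P$ need not have the
principal symbol of $\Pi_>$. No perturbation of the boundary operator is
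chosen, and no unique continuation property is used.

\subsection{Theorem (III): Relative Eta Forms}
Put
\[
J=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\qquad
\sigma=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\tau=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]
We say that $\Af$ is of \emph{APS type} if $m=1$ and, near $N$, the bundles
$E^\pm$ are identified with one bundle $E^0$ so that
\[
\Af=J\dd_u+\Bf,\qquad \Bf=\sigma\eth+\nabla+\sigma c+\cdots,\qquad
J\Bf+\Bf J=0 .
\]
Here $\eth$ is self-adjoint and $c$ has form degree two. Every family
considered in \cite{Sc02} has such a superconnection, and for product
geometry the Bismut superconnection is one. In this case we take $P$
orthogonal and put
\[
Q=(1-P)\oplus P,\qquad \kappa=(\Bf^2-\la)^{1/2},\qquad
G=\big(Q(\kappa+J\Bf)Q\big)^{-1}Q .
\]
Define pseudodifferential operator valued forms $w_l(P)$ by the formal
series, taken on the range of $Q$,
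\[
\log\Big(Q\big(\sqrt{1+x^2\Bf^2}+xJ\Bf\big)Q\Big)=\sum_{l\ge1}w_l(P)x^l .
\]
Let $\delta_t$ multiply $j$-forms by $t^{-j/2}$, and let $\Cc$ be a contour
around $[0,\infty)$.

\medskip\noindent{\bf Theorem (III)} {\it Let $\Af$ be of APS type.

\noindent{\rm[1]} For every well-posed $P$ and all large $k$,
\begin{equation}\label{e:closed}
\xi_t(P)=\delta_t\,\frac{i}{4\pi t^k}\int_\Cc e^{-t\la}
\Str\dd_\la^k(G\kappa^{-1})\,d\la .
\end{equation}

\noindent{\rm[2]} If $P_1,P_2$ are well-posed and $P_1-P_2$ is a smooth
family of smoothing operators, then as $t\to0$
\begin{equation}\label{e:rel}
\ch(\Af_{t,P_1})-\ch(\Af_{t,P_2})\sim\Tr(P_2-P_1)
-\sum_{l\ge1}\frac{t^{l/2}}{\Gamma(l/2)}\,
\delta_t\Str\big(w_l(P_1)-w_l(P_2)\big).
\end{equation}
In degrees at most two the left side converges to $\eta(P_2,P_1)$.

\noindent{\rm[3]} If moreover $\Af=D+\nabla$, it converges in all degrees,
to
\[
\Tr(P_2-P_1)-\sum_{k\ge1}\frac1{(k-1)!}
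\Str\big(w_{2k}(P_1)-w_{2k}(P_2)\big)_{[2k]} .
\]
This form represents $\ch(\Ind D_{P_1})-\ch(\Ind D_{P_2})$. It equals
$\eta(P_2,P_1)$ when the boundary connection is flat.}

\medskip
The traces in [2] and [3] are ordinary traces of smoothing operators on the
boundary. Thus no zeta-trace corrections occur.

\subsection{Theorem (IV): The Bismut Superconnection}
The full analogue of \eqref{e:bismut} would be the convergence of
$\ch(\Af_{t,P})$ itself, without the exact term in \eqref{e:II}. This is
false, and the following result gives the range in which it holds. Recall
that $\ch(\Af_{t,P})$ has only even degrees.

\medskip\noindent{\bf Theorem (IV)} {\it Let $\Af$ be the Bismut
superconnection of a family of compatible Dirac operators with product
geometry near the boundary.

\noindent{\rm[1]} For every Grassmann section $P$, the components of
$\ch(\Af_{t,P})$ of degree at most two converge as $t\to0$. If $\eth$ is
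invertible, their limit is the corresponding part of
\[
\int_{M/B}\widehat A(M/B)\ch'(E)-\tfrac12\weta+\eta(\Pi_>,P).
\]

\noindent{\rm[2]} There is such a family, with four-dimensional fibres and
invertible $\eth$, for which $\ch(\Af_{t,\Pi_>})_{[4]}$ has no limit as
$t\to0$, even as a current.}

\subsection{Relation to Earlier Work}
Comparison with a half-cylinder is the method of Atiyah, Patodi and Singer
\cite{APS75}. The regularized trace and its defect formula are modelled on
Melrose's $b$-trace \cite{Me93,MP97}. Eta forms defined by finite parts
occur in \cite{DZ98}, and eta forms of suspended elliptic families in
\cite{MR09}. Bunke and Koch \cite{BK98} treat varying local boundary
conditions on a surface by conjugating to a fixed domain. Albin and Melrose
\cite{AM09} give symbolic Chern character formulas in the Boutet de Monvel
calculus. Our reduction of the resolvent to the boundary follows Grubb and
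Seeley \cite{GS95,Gr03}. The degree two part of Theorem (III) is parallel
to Scott's relative curvature formula for the determinant line
\cite{Sc07}.

\section{Preliminaries}

Let $B$ be a compact manifold, possibly with boundary. Let $\pi:M\to B$
have compact fibres with boundary $Y$, and let $N\to B$ be the fibration of
the boundaries. Fix a collar $[0,1]\times N$ with inward coordinate $u$.
The Hermitian bundle $E=E^+\oplus E^-$ and the fibre densities are pulled
back from $N$ over the collar.

Let $D^+$ be a smooth family of elliptic differential operators of order
$m$ from $E^+$ to $E^-$, with formal adjoint $D^-$. Put
$\gamma\psi=(\psi,\dots,\dd_u^{m-1}\psi)|_{u=0}$. Let $P$ be a smooth
family of classical pseudodifferential projections on the Cauchy data of
$E^+$, whose $(j,k)$ entry has order $j-k$. It is \emph{well-posed} if its
principal symbol maps the range of the principal symbol of the Calder\'on
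projector isomorphically onto its own range. This involves only the
principal symbol of $D^+$ along $N$.

We use the following results of Seeley \cite{Se69}; a recent account is
\cite{BGS23}. For well-posed $P$, the operator $D^+$ with domain
$\{\psi\in H^m: P\gamma\psi=0\}$ is closed and Fredholm. Its adjoint is the
realization of $D^-$ defined in the same way by the well-posed projection
$P^-=(\mathfrak a^*)^{-1}(1-P^*)\mathfrak a^*$, where $\mathfrak a$ is the
matrix in Green's formula. So with $\Pp=P\oplus P^-$, the odd operator
$D_P$ is self-adjoint on $\{\psi\in H^m:\Pp\gamma\psi=0\}$. Moreover
\begin{equation}\label{e:reg}
\psi\in\dom D_P,\quad D\psi\in H^s\quad\Longrightarrow\quad\psi\in H^{s+m}
\qquad(s=0,1,\dots).
\end{equation}

On the collar write $D^+=\sum a_j(u)\dd_u^j$. Replace $a_j(u)$ by
$a_j(f(u))$, where $f:[0,1]\to[0,1]$ is zero near $0$ and the identity near
$1$. Deforming $f$ linearly to the identity gives a homotopy of elliptic
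families along which $P$ remains well-posed. We may therefore assume that
the $a_j$ are constant on the collar, whose length we still write as $1$.

A superconnection adapted to $D$ will mean an odd operator
$\Af=D+\nabla+\sum_{j\ge2}\Af_{[j]}$ on $\Aa(B,\pi_*E)$. Here $\nabla$
comes from a horizontal distribution and an even connection on $E$, and the
$\Af_{[j]}$ are $j$-forms with values in bundle endomorphisms. Over the
collar all these are pulled back from $N$. Tensor products are graded, and
$\Af_t=t^{1/2}\delta_t\Af\delta_t^{-1}$. Limits and estimates of forms on
$B$ are in the $C^\infty$ topology.

Besides $M$ we use
\[
Z_+=[0,\infty)\times N,\qquad Z=\Rf\times N,\qquad
\widehat M=M\cup\big((-\infty,0]\times N\big).
\]
The data extend to these by translation invariance, and we impose
$\Pp\gamma\psi=0$ on $Z_+$. Sections are taken in
$H^\infty=\bigcap_sH^s$ along the fibres. Self-adjointness and
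\eqref{e:reg} hold on all four spaces. Indeed, away from the boundary one
sums uniform interior estimates over unit intervals in $u$, and near the
boundary one cuts off and uses the result on $M$.

\section{Chern Character Forms from the Interior}

\subsection{Construction of the Heat Operator}
We work on any one of the four spaces. Over a compact coordinate ball
$U\subset B$, trivialize the data compatibly with the collar. Then
$\Af=d+\omega$, where $\omega$ has differential operator coefficients of
order at most $m$. Let $0<t\le T$, $h=t^{1/2m}$, and
\[
z\in\Lambda=\{|\operatorname{Im}z|\ge\tfrac14(1+|\operatorname{Re}z|)\}.
\]

An operator on $\Aa(U,H^\infty)$ is \emph{tame of order $k$} if it is a
finite sum $\sum_IX_I\dd_b^I$ of the following kind. For each integer
$s\ge\max(k,0)$, the $X_I$ are smooth families, over $b\in U$, of bounded
operators from $\wedge T^*U\otimes H^s$ to $\wedge T^*U\otimes H^{s-k}$,
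and each of their $b$-derivatives is bounded by a polynomial in $|z|$ and
$t^{-1}$. Orders add under composition. If a tame operator commutes with
functions on $U$, only $X_0$ occurs.

A \emph{weight} is a bounded real function $\rho_0(u)$ which is locally
constant near the boundary and off the cylindrical part, and whose
derivatives of positive order obey fixed bounds. We use weights as in
Combes and Thomas \cite{CT73}.

\begin{lem}\label{l:res}
The operator $\Af_{t,P}-z$ is bijective and its inverse is tame of order
$-m$. There is $\varepsilon>0$ such that, for $\rho=\varepsilon\rho_0/h$,
the operator $e^\rho(\Af_{t,P}-z)^{-1}e^{-\rho}$ is tame of order $-m$
uniformly in the weight $\rho_0$.
\end{lem}

\begin{proof}
On forms of odd degree $D$ acts as $-D$, which does not affect the
argument. First, $r_0=(D_P-i)^{-1}$ is tame of order $-m$. For $b$ near
$b_0$ the projection $\Pp_{b_0}$ is injective on the range of $\Pp_b$. The
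map
\[
(D_b-i,\ \Pp_{b_0}\Pp_b\gamma):H^{s+m}\longrightarrow
H^s\oplus\ran\Pp_{b_0}
\]
is smooth in $b$, and it is invertible at $b_0$ by \eqref{e:reg} and the
surjectivity of $\gamma$. The first component of its inverse is $r_0$.

Put $D^\rho=e^\rho De^{-\rho}$. For $\psi\in\dom D_P$, interpolation, the
elliptic estimate and self-adjointness give
\[
\|t^{1/2}(D^\rho-D)\psi\|\le C\varepsilon\sum_{j<m}h^j\|\psi\|_j
\le C'\varepsilon\big(\|t^{1/2}D\psi\|+\|\psi\|\big)
\le C''\varepsilon\|(t^{1/2}D-z)\psi\| .
\]
Take $C''\varepsilon\le1/2$. Then $r=(t^{1/2}D^\rho_P-z)^{-1}$ exists and
is $O(t^{-1/2})$ from $L^2$ to $H^m$.

Write $t^{1/2}D^\rho-z=t^{1/2}(D-i)+V$, where $V$ is tame of order $m-1$.
Then $n=(D-i)r$ is the inverse of $t^{1/2}+Vr_0$, so
$t^{1/2}n=1-Vr_0n$. Since $Vr_0$ has order $-1$, induction bounds $n$
polynomially on every $H^s$. Differentiating the inverse bounds its
$b$-derivatives. Hence $r=r_0n$ is tame of order $-m$.

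Finally $\Af_+=\Af_t-t^{1/2}D$ is tame of order at most $m$, commutes with
$e^\rho$, and raises form degree. The required inverse is therefore the
finite sum $\sum_j r(-\Af_+r)^j$.
\end{proof}

Let $\mathcal G$ be the curve
$|\operatorname{Im}z|=\frac12(1+|\operatorname{Re}z|)$, positively oriented
around $\Rf$. Let $\Cc$ be the image of its upper half under $z\mapsto z^2$.
Define
\begin{equation}\label{e:heat}
e^{-\Af_{t,P}^2}
=\frac i{2\pi}\int_{\mathcal G}e^{-z^2}(\Af_{t,P}-z)^{-1}dz
=\frac i{2\pi}\int_\Cc e^{-\la}(\Af_{t,P}^2-\la)^{-1}d\la .
\end{equation}
The second equality follows by pairing $z$ with $-z$. The operators
$e^{-s\Af_{t,P}^2}$, $s>0$, are defined in the same way. By the resolvent
identity they form a semigroup, map into the domain of $\Af_{t,P}$, and
commute with $\Af_t$ on that domain.

\begin{prop}\label{p:heat}
The heat operator is even, $\Aa(B)$-linear and tame of every negative
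order.
\end{prop}

\begin{proof}
By the Leibniz rule, \eqref{e:dom} defines a graded $\Aa(B)$-submodule on
which $\Af_t^2$ is even and $\Aa(B)$-linear. The second integral in
\eqref{e:heat} inherits both properties. By Cauchy's theorem, for every $k$,
\[
e^{-\Af_{t,P}^2}=(\Af_{t,P}-i)^{-k}\,\frac i{2\pi}\int_{\mathcal G}
(z-i)^ke^{-z^2}(\Af_{t,P}-z)^{-1}dz,
\]
which is tame of order $-km$.
\end{proof}

In particular $Fe^{-\Af_{t,P}^2}$ is a smooth trace class family whenever
$F$ is a vertical differential operator with bounded, compactly supported
coefficients.

\subsection{The Chern Character}

\begin{lem}\label{l:stokes}
Let $\chi=1$ on $M$, or let $\chi(u)$ have compact support on $Z_+$ or $Z$
and be constant near the boundary. Then
\[
d\Str(\chi e^{-\Af_P^2})=\Str([\Af,\chi]e^{-\Af_P^2}).
\]
\end{lem}

\begin{proof}
Put $\Hs=e^{-\Af_P^2/2}$. On sections satisfying the boundary condition,
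$[\Af,\Hs]=0$ reads $d\Hs=\Hs\omega-\omega\Hs$. Both $\Hs$ and $\chi\Hs$
take values in such sections. Hence
\begin{align*}
d\Str(\chi\Hs^2)&=\Str(\chi\,(d\Hs)\,\Hs)+\Str((d\Hs)\,\chi\Hs)\\
&=\Str(\chi\Hs\omega\Hs-\chi\omega\Hs^2)
+\Str(\Hs\omega\chi\Hs-\omega\Hs\chi\Hs)\\
&=\Str([\omega,\chi]\Hs^2).
\end{align*}
We have cycled only the trace class operators $\chi\Hs$ and
$\omega\chi\Hs$ past the bounded operators $d\Hs$, $\Hs$ and $\omega\Hs$.
\end{proof}

\begin{proof}[Proof of Theorem (I)]
Proposition~\ref{p:heat} and Lemma~\ref{l:stokes} give a smooth closed
form. Applied over $B\times[0,1]$, they show that its class is invariant
under deformations, and so independent of $t$. We identify the class by
stabilization, as in \cite[Chapter 9]{BGV92}.

Choose a smooth map $\psi:B\times\Cf^k\to\pi_*E^-$ such that
$D_P^+\oplus\psi$ is surjective. Its kernel $\mathcal V$ is a smooth
bundle, and $\Ind D_P=[\mathcal V]-[\Cf^k]$. Add $\Cf^k$, with its trivial
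connection, to $\pi_*E^+$. This adds $k$ to the Chern character form.

The proofs above apply unchanged when smooth finite-rank operators are
added to $\Af$, provided the degree zero part remains self-adjoint. We may
thus deform that part to $D'=D+\psi+\psi^*$. Let $\Pi$ be the projection
onto $\ker D'_P=\mathcal V$. We deform further to
\[
\Af'=D'+\Pi\Af_+\Pi+\Pi^\perp\Af_+\Pi^\perp ,
\]
which commutes with $\Pi$ on the domain. The summand on $\mathcal V$
contributes $\ch(\mathcal V)$.

The other summand contributes $\delta_t\Str(\Pi^\perp e^{-t(\Af'_P)^2})$.
On the range of $\Pi^\perp$ the operator $D'_P$ is invertible, so the
Neumann series for the resolvent is holomorphic near $z=0$. Moving the
contour into $\operatorname{Re}z^2>0$ shows that this contribution decays
exponentially as $t\to\infty$. Its class is constant, and is therefore
zero.
\end{proof}

\subsection{Localization}
Subscripts on $\Str$ now indicate the space. Distances are measured in $u$.

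\begin{lem}\label{l:loc}
Let $W,W'$ be two of the four spaces. Let $F$ be a vertical differential
operator with bounded coefficients, supported in a compact set $S$ bounded
by level sets of $u$ and of length at most $2$ in $u$. Suppose that $W$ and
$W'$ coincide on the open $\ell$-neighbourhood of $S$, where $\ell\ge1/4$.
Then each $C^k$ norm of
\[
\Str_W(Fe^{-\Af_{t,P}^2})-\Str_{W'}(Fe^{-\Af_{t,P}^2})
\]
is $O(t^{-p}e^{-\varepsilon\ell/2h})$ for some $p$, uniformly in $\ell$ and
under translations of $F$.
\end{lem}

\begin{proof}
Choose cut-off functions $\phi_1,\phi_2$ of $u$ in the common region, with
$\phi_1=1$ near $S$ and $\phi_2=1$ within distance $\ell/3$ of
$\supp\phi_1$. Choose a weight with $\rho_0=0$ on $\supp\phi_1$ and
$\rho_0=\ell$ near $\supp d\phi_2$. The difference of traces is
$\Str(F\Es)$, where
\[
\Es=(e^{-\Af_{t,P}^2})_W\,\phi_1-\phi_2\,(e^{-\Af_{t,P}^2})_{W'}\,\phi_1 .
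\]
The resolvents $R_W,R_{W'}$ of $\Af_{t,P}$ satisfy
\[
R_W\phi_1-\phi_2R_{W'}\phi_1=-R_W[\Af_t,\phi_2]R_{W'}\phi_1
=-e^{-\varepsilon\ell/h}R_W[\Af_t,\phi_2]\,e^\rho R_{W'}e^{-\rho}\phi_1 .
\]
So $e^{\varepsilon\ell/h}\Es$ is tame of order zero, by Lemma~\ref{l:res}.
Also $\Es$ is $\Aa(B)$-linear and tame of every negative order. The
inequality
$\|\Es\|_{L^2\to H^s}^2\le C\|\Es\|_{L^2\to L^2}\|\Es\|_{L^2\to H^{2s}}$
applies to $\Es$ and its $b$-derivatives. For large $s$ it gives the stated
bound in trace norm.
\end{proof}

\section{Chern Character Forms from the Boundary}

\subsection{The Transgression Formula}
Fix a smooth $\chi(u)$ equal to $1$ for $u\le1/4$ and to $0$ for $u\ge1/2$.
Put $\chi_j(u)=\chi(u-j)$. By translation invariance there is a form
$\nu_t$ with $\Str_Z(\phi e^{-\Af_t^2})=\nu_t\int\phi\,du$ for compactly
supported $\phi(u)$. Define
\begin{align}
\xi_t(P)&=\lim_{j\to\infty}\Big(\Str_{Z_+}(\chi_je^{-\Af_{t,P}^2})
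-\nu_t\int_0^\infty\chi_j\,du\Big),\notag\\
\Phi_t&=\Str_Z([\Af_t,\chi]e^{-\Af_t^2})
=\frac i{2\pi}\int_\Rf\Str\big(\dd_\zeta\Af_t(\zeta)\,
e^{-\Af_t(\zeta)^2}\big)\,d\zeta .\label{e:flux}
\end{align}
Here $\Af_t(\zeta)$ is obtained by replacing $\dd_u$ with $i\zeta$. The
last equality is a Fourier transform, using $\int\chi'=-1$ and
$\int\chi^{(k)}=0$ for $k\ge2$. Let $k_t$ be the heat kernel of $\Af_t$ on
$\widehat M$, and put $\mathcal I_t=\int_{M/B}\str k_t(x,x)$.

\begin{prop}\label{p:split}
The limit $\xi_t(P)$ exists, $d\xi_t(P)=\Phi_t$, and as $t\to0$
\begin{equation}\label{e:split}
\ch(\Af_{t,P})=\mathcal I_t+\xi_t(P)+O(t^\infty).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma~\ref{l:loc} to $Z_+$ and $Z$, with $F=\chi_{j+1}-\chi_j$ and
$\ell=j+1/4$, and sum over $j\ge0$. The limit exists, and
\[
\xi_t(P)=\Str_{Z_+}(\chi e^{-\Af_{t,P}^2})-\nu_t\int_0^\infty\chi\,du
+O(t^\infty).
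\]
By the same lemma, modulo $O(t^\infty)$,
\begin{gather*}
\Str_{Z_+}(\chi e^{-\Af_{t,P}^2})=\Str_M(\chi e^{-\Af_{t,P}^2}),\qquad
\nu_t\int_0^\infty\chi\,du=\int_{M/B}\chi\str k_t,\\
\Str_M((1-\chi)e^{-\Af_{t,P}^2})=\int_{M/B}(1-\chi)\str k_t .
\end{gather*}
This proves \eqref{e:split}. Lemma~\ref{l:stokes} on $Z$, applied to
$\chi_1-\chi_0$, gives $d\nu_t=0$ by translation invariance. On $Z_+$ it
then gives $d\xi_t(P)=\lim_j\Str_{Z_+}([\Af_t,\chi_j]e^{-\Af_{t,P}^2})$.
This limit is $\Phi_t$ by Lemma~\ref{l:loc}.
\end{proof}

The construction is local in the base. Apply it, at time $1$, to
$\widetilde\Af=\Af_s+ds\,\dd_s$ over $B\times(0,\infty)$. Define $\beta_s$
and $e_s$ by writing the resulting forms as
\[
\widetilde\xi=\xi_s(P)+ds\wedge\beta_s(P),\qquad
\widetilde\Phi=\Phi_s+\tfrac12\,ds\wedge e_s .
\]
The $ds$-component of $d\widetilde\xi=\widetilde\Phi$ is the transgression
formula
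\begin{equation}\label{e:trans}
\dd_s\xi_s(P)=\tfrac12e_s+d\beta_s(P).
\end{equation}

\begin{proof}[Proof of Theorem (II)]
By \eqref{e:split} and \eqref{e:trans},
\begin{equation}\label{e:main}
\ch(\Af_{t,P})+d\int_t^T\beta_s\,ds
=\mathcal I_t-\tfrac12\int_t^Te_s\,ds+\xi_T(P)+O(t^\infty).
\end{equation}
The vertical differential operators $\Af^2$ and $\widetilde\Af^2$ have
positive principal symbols, since their parts of positive form degree have
order less than $2m$. The standard local heat expansion
\cite[Chapter 1]{Gi95} therefore applies on $\widehat M$ and $Z$. It
expands $\mathcal I_t$ in integer powers of $h$, with constant term
$\int_{M/B}\alpha_0$.

It does the same for $te_t$. Indeed, the map $s\mapsto ts$ pulls
$\widetilde\Af$ back to its own rescaling $\widetilde\Af_t$, so
$\frac12te_t$ is the $ds$-component at $s=1$ of \eqref{e:flux} for
$\widetilde\Af_t$.

Thus \eqref{e:main} has an expansion in powers of $h$ and in $\log t$, and
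its constant term is \eqref{e:II}. By Theorem (I), the left side of
\eqref{e:main} is closed and has the periods of $\ch(\Ind D_P)$ for every
$t$. Apply $d$, or integrate over a cycle, and compare constant terms. The
same properties follow for the right side of \eqref{e:II}. Finally
\eqref{e:trans} gives $\dd_T\weta_T(P)=-2\,d\beta_T(P)$.
\end{proof}

\subsection{A Closed Formula for the Boundary Term}
From now on $\Af$ is of APS type. Put $\Ff=\Bf^2$, so that
$\Af^2=-\dd_u^2+\Ff$ near $N$. We have $\Pp=1-Q$ and $JQ=\Pp J$. The
operator $J$ is odd, invertible and commutes with $\Ff$. Hence $\nu_t=0$.
The Gaussian integral in \eqref{e:flux} gives
\begin{equation}\label{e:BC}
\Phi_t=-\frac1{2\sqrt\pi}\Str(Je^{-\Bf_t^2}),\qquad
e_s=-\frac1{\sqrt\pi}\Str(J\dot\Bf_se^{-\Bf_s^2}).
\end{equation}
For the second formula, note that
$\widetilde\Af(\zeta)^2=s\zeta^2+(\Bf_s+ds\,\dd_s)^2
+\frac{i\zeta}{2\sqrt s}\,ds\,J$. The last term contributes an odd function
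of $\zeta$. So $e_s$ is the Bismut--Cheeger integrand, normalized to have
degree zero part $(\pi s)^{-1/2}\Tr(\eth e^{-s\eth^2})$.

\begin{proof}[Proof of Theorem (III)\,{\rm[1]}]
Put $S=QJ\Bf Q$. It is $\Aa(B)$-linear because $QJQ=0$. On $Z_+$ the
conditions \eqref{e:dom}, at $t=1$, become
\begin{equation}\label{e:robin}
\psi(0)=Q\psi(0),\qquad Q\psi'(0)=S\psi(0).
\end{equation}
Take $\la=z^2$ with $z\in\Lambda$. The operator $\Ff$ is elliptic, with the
principal symbol and spectrum of $\eth^2$. Put
\[
\Ks x=e^{-u\kappa}x,\qquad \Ks'f=\int_0^\infty e^{-u\kappa}f(u)\,du,
\qquad\text{so that}\quad\Ks'\Ks=(2\kappa)^{-1}.
\]
We use the standard parameter-dependent estimates \cite{GS95,Gr03}. The
operators $\kappa^{\pm1}$ have order $\pm1$, the operator $\Ks$ maps
$H^{s-1/2}$ to $H^s$, and $\Ks'$ maps $L^2$ to $H^{1/2}$. Each
$\la$-derivative lowers the order by two, and all norms are polynomially
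bounded in $\la$.

The Dirichlet resolvent $R_{\rm D}$ has kernel
$(2\kappa)^{-1}(e^{-|u-v|\kappa}-e^{-(u+v)\kappa})$, and
$(R_{\rm D}f)'(0)=\Ks'f$. Every solution of $(\Af^2-\la)\psi=f$ has the
form $R_{\rm D}f+\Ks x$. It satisfies \eqref{e:robin} exactly when
\[
x=Qx,\qquad \Tt x=Q\Ks'f,\qquad\text{where }\Tt=Q\kappa Q+S .
\]
By Lemma~\ref{l:res} this problem has a unique solution for each $f$.
Taking $f=2\kappa\Ks y$, so that $\Ks'f=y$, shows that $\Tt$ is invertible
on the smooth sections in the range of $Q$. Its inverse $G$ satisfies
\begin{equation}\label{e:krein}
G=\gamma(\Af_P^2-\la)^{-1}2\kappa\Ks,\qquad
(\Af_P^2-\la)^{-1}=R_{\rm D}+\Ks G\Ks' .
\end{equation}
In particular $G:H^{s+1/2}\to H^{s+3/2}$ is polynomially bounded for
$s=0,1,\dots$, together with its $b$-derivatives. Since
$\dd_\la G=\frac12G\kappa^{-1}G$, each $\la$-derivative again lowers the
order by two.

The operator $R_{\rm D}$ commutes with $J$, so it contributes nothing to
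$\Str(\chi_je^{-t\Af_P^2})$. In the contour integral of $\Ks G\Ks'$,
integrate by parts $k$ times. For large $k$ each term of
$\dd_\la^k(\Ks G\Ks')$ factors through a trace class Sobolev embedding on
$Y$. We may then let $j\to\infty$ and cycle the trace, obtaining
$\Str\dd_\la^k(\Ks G\Ks')=\frac12\Str\dd_\la^k(G\kappa^{-1})$. Since
$\Af_{t,P}^2=t\,\delta_t\Af_P^2\delta_t^{-1}$, this proves
\eqref{e:closed}.
\end{proof}

Dilating $u$ shows that $\xi_t(P)$ is also the boundary form, at time $1$,
of $J\dd_u+\Bf_t$.

\begin{proof}[Proof of Corollary \ref{c:dirac}]
Bismut's theorem \eqref{e:bismut} holds pointwise, so $\mathcal I_t$
converges to $\int_{M/B}\widehat A\ch'$. By \cite{BC89}, $e_s$ is
integrable at $s=0$. Hence \eqref{e:main} converges.

If $\eth$ is invertible and $P=\Pi_>$, the degree zero part of $\Tt$ is
$Q((\eth^2-\la)^{1/2}+|\eth|)$. This is invertible for $\la$ near $0$. The
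contour in \eqref{e:closed} can then be moved into $\operatorname{Re}\la>0$,
so $\xi_T(\Pi_>)$ decays exponentially as $T\to\infty$. So does $e_T$, and
the last assertion follows.
\end{proof}

\subsection{Computing the Relative Limit}
For an expression $X(P)$ write $\Str'X=\Str(X(P_1)-X(P_2))$, and define
$\Tr'$ on $E^0$ in the same way. On pairs of pseudodifferential operators
with smoothing difference these functionals are cyclic, because
$X_1X_1'-X_2X_2'=(X_1-X_2)X_1'+X_2(X_1'-X_2')$.

\begin{proof}[Proof of Theorem (III)\,{\rm[2], [3]}]
By \eqref{e:split} it suffices to expand $\xi_t(P_1)-\xi_t(P_2)$. Put
$\mu=(-\la)^{1/2}$. An expansion of an operator as $\mu\to\infty$ will mean
the following. For each $s$ and $k$, the remainder after sufficiently many
terms is $O(|\mu|^{-k})$ from some $H^{s'}$ to $H^s$, and likewise for each
$b$-derivative. Such expansions can be multiplied.

Insert a finite geometric series in
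$\kappa^{-1}=\pi^{-1}\int_\Rf(\zeta^2+\mu^2+\Ff)^{-1}d\zeta$. This shows
that $\kappa^{\pm1}$ have their binomial expansions. Hence
\[
\Tt\sim\mu\,Q\big(\sqrt{1+\mu^{-2}\Ff}+\mu^{-1}J\Bf\big)Q .
\]
If $G^{(k)}$ is a partial sum of the formal inverse, then
$G-G^{(k)}=G(Q-\Tt G^{(k)})$. By the polynomial bound on $G$, the formal
inverse is an expansion of $G$. Next,
\begin{align*}
G_1-G_2&=G_1(\Tt_2-\Tt_1)G_2+G_1(Q_1-Q_2)+(Q_1-Q_2)G_2,\\
\Tt_2-\Tt_1&=(Q_2-Q_1)\kappa Q_2+Q_1\kappa(Q_2-Q_1)+S_2-S_1 .
\end{align*}
So each term of $(G_1-G_2)\kappa^{-1}$ contains a smoothing factor which is
independent of $\mu$. After cycling this factor to the right, we may insert
the expansions under the trace.

Since $\dd\Tt/\dd(\mu^2)=\frac12Q\kappa^{-1}Q$, cyclicity gives
\begin{align*}
\tfrac12\Str'(G\kappa^{-1})
&\sim\frac{\dd}{\dd(\mu^2)}\Str'\Big(Q\log\mu+\sum_{l\ge1}w_l\mu^{-l}\Big)\\
&=\Tr(P_2-P_1)\mu^{-2}-\sum_{l\ge1}\frac l2\,\Str'(w_l)\,\mu^{-l-2}.
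\end{align*}
In the difference of the two formulas \eqref{e:closed} we may take $k=0$
and use the contour $t^{-1}\Cc$. The identity
$\frac i{2\pi}\int e^{-t\la}\mu^{-l-2}d\la=t^{l/2}/\Gamma(l/2+1)$ now
proves \eqref{e:rel}.

The degree $j$ part of $w_l$ enters \eqref{e:rel} with the factor
$t^{(l-j)/2}$. For $j\le2$ we therefore need only $w_1=S$ and
$w_2=\frac12(Q\Ff Q-S^2)$. Put $a=\eth+c$, $\theta=[\nabla,P]$ and
$R=\nabla^2$. Omitting the terms of $\Bf$ of degree at least three, we have
\begin{equation}\label{e:S}
S=-Q(\tau a+\sigma\theta)Q,\qquad \Ff=R-\sigma[\nabla,a]+a^2 .
\end{equation}
The operator $\sigma\theta$ commutes with $Q$, and
$(\sigma\theta)^2=-\theta^2$. Off-diagonal terms have no supertrace. Thus
\[
\Str'w_1=-\Tr'\big(PaP+(1-P)a(1-P)\big)=-\Tr'a=0 .
\]
Cyclicity gives $\Str'(Qa\Pp a)=0$ and $\Tr'\theta^{2k}=0$. Hence
\[
\Str'w_2=\tfrac12\Str'\big(Qa\Pp a+Q(R+\theta^2)\big)
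=-\Tr'\big(P(R+\theta^2)P\big)=\Tr(\Rr_2-\Rr_1).
\]
This proves the last assertion of [2].

If $\Af=D+\nabla$, then $w_l$ has form degree at most $l$. No negative
powers of $t$ occur, and the constant term is the one stated in [3]. Its
class is given by Theorem (I). If also $R=0$, the top degree part of
$w_{2k}$ is $(-1)^{k+1}Q\theta^{2k}/2k$. Its relative supertrace is
$(-1)^k\Tr(\Rr_1^k-\Rr_2^k)/k$, and the limit is $\eta(P_2,P_1)$.
\end{proof}

\begin{rem}\label{r:scott}
The heat operator in \cite{Sc02} is built on the domain of $D_P^2$ rather
than on \eqref{e:dom}. The formula printed there as Theorem (II), which we
have not used, needs amendment in positive degree.

To see this, take a constant family with $\nabla=d$ and a constant
Grassmann section $P_2$. Put $P_1=P_2+p$, where $p$ is the Hopf projection
over $S^2$ in a fixed two-dimensional space of smooth sections in
$\ker P_2$. The interior projections of \cite{Sc02} are
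$\mathsf P_i=1-K\Pp_i\gamma$, with $K$ constant and $\gamma K=1$. Their
curvatures are $\mathsf R_2=0$ and $\mathsf R_1=KQ_1\theta^2\gamma$, where
$\theta=dp$. The zeta-trace terms, which may be computed with
$\mathsf R_2$, vanish in positive degree. The interior eta form has degree
two part $-\Str\mathsf R_1=2\tr(p\,dp\,dp)$. But the relative index bundle
is $-[p]$, whose Chern character in degree two is $\tr(p\,dp\,dp)$. This is
the value given by Theorem (III).
\end{rem}

\subsection{Computing the Limit for the Bismut Superconnection}
Since $\mathcal I_t$ converges, \eqref{e:split} reduces Theorem (IV) to the
study of $\xi_t(P)$.

\begin{proof}[Proof of Theorem (IV)\,{\rm[1]}]
The expansion \eqref{e:rel} was proved for $\xi_t(P_1)-\xi_t(P_2)$ by an
argument local in $B$. We may therefore assume that $P=\Pi_{>r}$, where $r$
is not an eigenvalue of $\eth$.

Apply Proposition~\ref{p:split} to $J\dd_u+\Bf_s+ds\,\dd_s$, and let
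$\beta'_s$ be the $ds$-component of its boundary form. By \eqref{e:BC} we
get $\dd_s\xi_s=\frac12e_s+d\beta'_s$. We claim that $(\beta_s')_{[1]}=0$.

Compute this component from \eqref{e:closed} and \eqref{e:S}. Neither $R$
nor $c$ can occur. Each term contains exactly one factor $[\nabla,\eth]$ or
$\theta$. Its other factors are $ds$, constant matrices and functions of
$\eth$. So only the diagonal entries of that one factor, in an eigenbasis
of $\eth$, contribute to the trace. Those of $\theta$ vanish.

The component is thus a sum, over the eigenbasis, of the same components
for scalar families $\eth=a(b)$ with $\nabla=d$, $c=0$ and $P$ constantly
$0$ or $1$. For such a family all the data are pulled back from $\Rf$ by
$(b,s)\mapsto s^{1/2}a(b)$. Its boundary form therefore has no part of
degree two, which proves the claim.

In degrees at most two we conclude that
$\xi_t=\xi_T-\frac12\int_t^Te_s\,ds$, and this converges as $t\to0$. If
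$\eth$ is invertible and $r=0$, letting $T\to\infty$ identifies the limit
as $-\frac12\weta$. The value for other Grassmann sections follows from
Theorem (III)\,[2].
\end{proof}

\begin{proof}[Proof of Theorem (IV)\,{\rm[2]}]
Take the fibre $D^2\times T^2$, with a $T^3$-invariant metric which is a
product near the flat boundary $Y=\Rf^3/2\pi\Zf^3$. Let $y^1$ be the angle
in $D^2$. The base will be a closed ball in $\Rf^3\times\Rf^2$, with
coordinates $(q,v)$. Let the horizontal distribution be spanned by
\[
\dd_{q^1},\ \dd_{q^2},\ \dd_{q^3},\ \dd_{v^1},\ \dd_{v^2}+v^1\dd_{y^3}.
\]
Its curvature is $\pm dv^1dv^2\otimes\dd_{y^3}$. Twist the spinors by a
trivial line bundle with a unitary connection equal on the collar to
\[
d+i\big(q^1dy^1+q^2dy^2+q^3(dy^3-v^1dv^2)\big).
\]

A translation of $q^1$ absorbs the spin structure of $Y$. The boundary
superconnection then splits into Fourier modes $n\in\Zf^3$, on which
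\[
\eth=(n+q)\cdot\Sigma,\qquad \nabla=d+in_3v^1dv^2,\qquad
c=c_0\Sigma_3\,dv^1dv^2 .
\]
Here the $\Sigma_j$ are the Pauli matrices, up to sign, and $c_0\ne0$ is a
constant. The operator $\eth$ is invertible for $q\notin\Zf^3$.

\smallskip
\emph{The model.} Let $Y$ be a point, $E^0=\Cf^2$ and
$\Bf=d+\sigma(x\cdot\Sigma+c)$. Take
$P=\frac12(1+\widehat x\cdot\Sigma)$, where for the moment
$\widehat x\in S^2$ is independent of $x\in\Rf^3$. The boundary form at
time $1$ is a smooth form on $\Rf^3\times S^2\times\Rf^2$.

On $\{x=0\}$ we have $\Ff=0$ and $S$ is nilpotent. The expansion used for
\eqref{e:rel} is then a finite exact sum with ordinary traces, and
$w_l=(-1)^{l-1}S^l/l$. By \eqref{e:S}, the degree four part of the boundary
form there is
\[
-\frac{\Str(S^3)_{[4]}}{3\,\Gamma(3/2)}
=-\frac2{\sqrt\pi}\tr(c\,\theta^2)=g_0\wedge dv^1dv^2,\qquad
g_0=c_1\,d\widehat x^1\wedge d\widehat x^2,\quad c_1\neq0 .
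\]

Now set $\widehat x=x/|x|$. Write the degree four part as
$g\wedge dv^1dv^2$, and let $f$ be the degree two part with $dv$ omitted.
We identify the $2$-forms $f,g,g_0$ on $\Rf^3\setminus0$ with their
coefficients. Then $g_0$ is nonzero and homogeneous of degree $-2$. By
smoothness on $\Rf^3\times S^2$, for $|x|\le1$,
\[
|\dd^I(g-g_0)|\le C_I|x|^{-1-|I|},\qquad |\dd^If|\le C_I|x|^{-2-|I|}.
\]
For $|x|\ge1$, the degree zero part of $\Tt$ is
$Q((|x|^2-\la)^{1/2}+|x|)$. Translating the contour in \eqref{e:closed} by
$|x|^2$ shows that $f$, $g$ and their derivatives decrease rapidly.

\smallskip
\emph{The sum over modes.} The scalar curvature $in_3dv^1dv^2$ multiplies
the contribution of the mode $n$ by $1-in_3dv^1dv^2$. Hence the
coefficients of $\xi_t(\Pi_>)_{[4]}$ are
\[
F_t(q)=\sum_{n\in\Zf^3}\Big(t^{1/2}g\big(t^{1/2}(n+q)\big)
-in_3\,t\,f\big(t^{1/2}(n+q)\big)\Big).
\]
Let $|I|=2$. On all of $\Rf^3\setminus0$ we have
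$|\dd^Ig|\le C|x|^{-4}$ and $|\dd^If|\le C\min(|x|^{-4},|x|^{-5})$. So the
terms of $t^{1/2}\dd_q^IF_t$ are dominated by the summable sequence
$C(|n+q|^{-4}+|n|\,|n+q|^{-5})$. Those involving $g$ tend to
$\dd^Ig_0(n+q)$, and those involving $f$ tend to zero. Therefore
\[
\lim_{t\to0}t^{1/2}\dd_q^IF_t(q)=\sum_{n\in\Zf^3}\dd^Ig_0(n+q),
\]
locally uniformly for $q\notin\Zf^3$.

For some $I$ the term $n=0$ is unbounded as $q\to0$, while the sum of the
other terms stays bounded. Choose for $B$ a small ball, with
$q\notin\Zf^3$, on which the limit does not vanish. The pairing of
$\xi_t(\Pi_>)_{[4]}$ with a suitable test form then grows like $t^{-1/2}$.
The same holds for $\ch(\Af_{t,\Pi_>})_{[4]}$, which completes the proof.
\end{proof}

\end{document}
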